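\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=490pt,textheight=703pt]{geometry}
\usepackage{amsmath,amssymb,cite,slashed}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\W}{{\cal W}}

\begin{document}

\begin{center}
{\LARGE\bf\boldmath The $O(\alpha_s^{k+1} C_F T_F^k)$ Heavy Flavor Contributions to the}

\vspace*{2mm}
{\LARGE\bf\boldmath Charged Current Structure Function $xF_3(x,Q^2)$}

\vspace*{2mm}
{\LARGE\bf and the Four-Loop Logarithms}

\vspace*{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the massive Wilson coefficients of the structure function $xF_3^{W^+}+xF_3^{W^-}$ beyond 3-loop order
and beyond the region $Q^2\gg m^2$. The terms with the maximal number of quark loops, $O(\alpha_s^{k+1}C_FT_F^k)$,
are calculated for all $k$, at general Mellin variable $N$ and with their exact dependence on $m^2/Q^2$, both for
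heavy quark pair production and for the excitation $s\to c$. The corresponding part of the massive non-singlet
operator matrix element is obtained in closed form to all orders. At 4-loop order we present its complete
$C_FT_F^3$ term, including the constant, and the logarithmic terms for all color factors. We also derive the first
power correction at $O(\alpha_s^3C_FT_F^2)$ and apply it to the Gross-Llewellyn Smith sum rule.
\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:1}
%=====================================================================

The charged current structure function $xF_3(x,Q^2)$ gives access to the valence quark densities, and its scaling
violations measure $a_s=\alpha_s/(4\pi)$ independently of the gluon density. The non-singlet anomalous dimensions
are now known to 4-loop order \cite{GMSY}. The charm quark corrections are known less precisely, both in the loop
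order and in their dependence on the mass $m$.

The massive $O(a_s)$ corrections were obtained in Refs.~\cite{NLO}. For $Q^2\gg m^2$ the Wilson coefficients
factorize into massive operator matrix elements (OMEs) and massless Wilson coefficients \cite{Buza}. In this limit
the $O(a_s^2)$ terms were given in Refs.~\cite{ASY2} and the $O(a_s^3)$ terms by Behring et al.~\cite{Behring},
based on Refs.~\cite{ANS,MVV}. Since then the 3-loop OMEs have been completed \cite{REV}, including two-mass terms
\cite{TWOM} and the heavy quark-antiquark asymmetry \cite{ASYM}. The exact mass dependence is known to $O(a_s^2)$,
for pair production \cite{BFD} and for flavor excitation \cite{NNLO}.\footnote{For the status of the mass
dependence at $O(a_s^3)$ in the neutral current case see \cite{Fu}.} We know of no result for the constant part of
a massive 4-loop OME at general $N$, nor for the exact mass dependence of $xF_3$ beyond $O(a_s^2)$.

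In the notation of Ref.~\cite{Behring}, with $q_v=q-\bar q$, the Cabibbo-Kobayashi-Maskawa matrix elements
$V_{ij}$ and $V_u=|V_{du}|^2+|V_{su}|^2$, the non-singlet combination reads
\begin{equation}
F_3^{W^+}+F_3^{W^-}\propto\left[|V_{du}|^2d_v+|V_{su}|^2s_v+V_uu_v\right]\otimes\left[C_{q,3}+L_{q,3}\right]
+\left[|V_{dc}|^2d_v+|V_{sc}|^2s_v\right]\otimes H_{q,3}~.
\label{eq:F3}
\end{equation}
Here $\otimes$ is the Mellin convolution and $C_{q,3}$ the Wilson coefficient for $N_F$ massless flavors.
$L_{q,3}$ contains the heavy flavor corrections to scattering off a light quark line, and $H_{q,3}$ describes the
transitions $d,s\to c$.

We call the terms $O(a_s^{k+1}C_FT_F^k)$ the {\it leading flavor} (LF) terms. They have $k$ closed quark loops, any
number of which may be massive. The main result of this paper is their calculation for all $k$. It consists of
\begin{itemize}
\item $L_{q,3}$ and $H_{q,3}$ at any value of $Q^2/m^2$, Eq.~(\ref{eq:Wk}),
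\item the massive OME in closed form, Eq.~(\ref{eq:Aall}),
\item the explicit 4-loop expressions (\ref{eq:A4}, \ref{eq:L4}).
\end{itemize}
For all other color factors we give the 4-loop logarithms, Eq.~(\ref{eq:logs}), which follow from the
renormalization group and Ref.~\cite{GMSY}. Their 4-loop constants and their power corrections are not calculated.

We build on the technique of bubble chains \cite{CHAIN,BBB}, in which massive loops were included in
Ref.~\cite{BBB}. In the massless case it has given the anomalous dimension \cite{Gracey}, the first moment
\cite{BK} and the non-singlet Wilson coefficients with their renormalons \cite{REN}. These results reappear below
as special cases. Mellin-Barnes representations of massive vacuum polarization insertions were used in
Refs.~\cite{MB}, and a massive gluon was used for the 2-loop OME in Ref.~\cite{HPS}.

Section~\ref{sec:2} contains the derivation of the Wilson coefficients and of the OME. Their behaviour at small
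and large $x$ and the power corrections are studied in Section~\ref{sec:3}. We turn to the Gross-Llewellyn Smith
sum rule in Section~\ref{sec:4} and conclude in Section~\ref{sec:5}. The integrals are evaluated in two appendices.

%=====================================================================
\section{The Wilson Coefficients}
\label{sec:2}
%=====================================================================

We use the moments $\int_0^1dx\,x^{N-1}f(x)$ at odd $N$, the on-shell mass $m$, and the $\overline{\rm MS}$
couplings $a_s$ for $N_F+1$ flavors and $a_s'$ for $N_F$ flavors at the scale $\mu$. We abbreviate
\begin{equation}
n=N_F+1,\qquad b=\frac43T_F,\qquad \xi=\frac{Q^2}{m^2},\qquad L_Q=\ln\frac{Q^2}{\mu^2},\qquad
L_M=\ln\frac{m^2}{\mu^2},
\end{equation}
and $\hat f=f(N_F+1)-f(N_F)$. The nested harmonic sums \cite{HSUM} are $S_{\vec a}\equiv S_{\vec a}(N)$. For
$Q^2\gg m^2$ one has \cite{Behring}
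\begin{equation}
L_{q,3}=A\,C_{q,3}(N_F+1)-C_{q,3}(N_F),\qquad H_{q,3}=L_{q,3}+C_{q,3}(N_F),
\label{eq:fac}
\end{equation}
where $A\equiv A_{qq,Q}^{\rm NS}$ and all quantities are expanded in $a_s$. The 4-loop term is
\begin{equation}
L_{q,3}^{(4)}=A^{(4)}+A^{(3)}C_{q,3}^{(1)}+A^{(2)}C_{q,3}^{(2)}(N_F+1)+\hat C_{q,3}^{(4)}~.
\label{eq:L4gen}
\end{equation}

We first determine its logarithms for all color factors. Let the non-singlet densities evolve as
$d\ln q/d\ln\mu^2=-\Gamma=-\sum_ka_s^{k+1}\Gamma_k$, and let $da_s/d\ln\mu^2=-\sum_k\beta_ka_s^{k+2}$. Since $A$ is
the ratio of the densities for $N_F+1$ and $N_F$ flavors,
\begin{equation}
\left[\frac{\partial}{\partial L_M}+\sum_k\beta_ka_s^{k+2}\frac{\partial}{\partial a_s}\right]\ln A
=\Gamma(a_s,N_F+1)-\Gamma(a_s',N_F)~.
\label{eq:RGE}
\end{equation}
The couplings are related by \cite{CKS}
\begin{equation}
\frac{a_s'}{a_s}=1+a_sbL_M+a_s^2\left[b^2L_M^2+d_{21}L_M+d_{20}\right]
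+a_s^3\left[b^3L_M^3+d_{32}L_M^2+d_{31}L_M+d_{30}\right]+\ldots,
\end{equation}
where for $SU(3)$
\begin{align}
d_{21}&=\frac{38}{3},\qquad d_{20}=-\frac{14}{3},\qquad d_{32}=-\frac{131}{9},\qquad
d_{31}=\frac{8521-409N_F}{27},\nonumber\\
d_{30}&=-\frac{58933}{1944}-\frac{128}{3}\zeta_2\left(1+\frac{\ln2}{3}\right)-\frac{80507}{432}\zeta_3
+N_F\left(\frac{2479}{486}+\frac{64}{9}\zeta_2\right).
\end{align}
We insert $\ln A=\sum_{k\geq2}\sum_ja_s^kA_{kj}L_M^j$ into (\ref{eq:RGE}) and compare coefficients. With $\Gamma_k$
taken at $N_F$ and $\beta_k$ at $N_F+1$ flavors,
\begin{align}
A_{22}&=-\tfrac12b\Gamma_0,\qquad A_{21}=\hat\Gamma_1,\qquad A_{33}=\tfrac13b(\beta_0-b)\Gamma_0,\nonumber\\
A_{32}&=-\tfrac12d_{21}\Gamma_0-b\Gamma_1-\beta_0\hat\Gamma_1,\qquad
A_{31}=\hat\Gamma_2-d_{20}\Gamma_0-2\beta_0A_{20},\nonumber\\[1mm]
A_{44}&=-\tfrac14b\left(b^2-b\beta_0+\beta_0^2\right)\Gamma_0,\nonumber\\
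A_{43}&=-\tfrac13\left(d_{32}-b\beta_1\right)\Gamma_0-b^2\Gamma_1-\beta_0A_{32},\nonumber\\
A_{42}&=-\tfrac12d_{31}\Gamma_0-d_{21}\Gamma_1-\tfrac32b\Gamma_2-\tfrac32\beta_0A_{31}-\beta_1\hat\Gamma_1,
\nonumber\\
A_{41}&=\hat\Gamma_3-d_{30}\Gamma_0-2d_{20}\Gamma_1-3\beta_0A_{30}-2\beta_1A_{20},
\label{eq:logs}
\end{align}
and $A^{(4)}=\sum_jA_{4j}L_M^j+\frac12[A^{(2)}]^2$. The constants $A_{20}$ and $A_{30}$ are given in
Ref.~\cite{ANS}, and $\Gamma_3=\gamma_{\rm ns}^{(3)-}$ in Ref.~\cite{GMSY}.\footnote{The total valence
distribution also evolves and matches multiplicatively. For it, Eq.~(\ref{eq:logs}) holds with
$\gamma_{\rm ns}^V$, if the $d^{abc}d^{abc}$ constant $a_{Qq}^{\rm PS,s,(3)}$ of Ref.~\cite{ASYM} is added to
$A_{30}$.} At a fixed number of flavors the massless coefficients obey
$\partial C_{q,3}^{(k)}/\partial L_Q=-\sum_{j<k}(\Gamma_{k-1-j}+j\beta_{k-1-j})C_{q,3}^{(j)}$. This fixes all
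terms of (\ref{eq:L4gen}) which contain $L_M$ or $L_Q$.

The constant terms and the power corrections require a calculation of diagrams, which we now perform for the LF
terms. We treat both Wilson coefficients at once, setting
\begin{equation}
\W=\begin{cases}C_{q,3}(N_F)+L_{q,3}, & \rho=0,\\ H_{q,3}, & \rho=m^2/Q^2,\end{cases}
\qquad\qquad\lambda=\frac{1}{1+\rho}~.
\end{equation}
The Born term is $\lambda^N$. A diagram of $O(a_s^{k+1})$ has at most $2k+2$ quark-gluon vertices, and each quark
line needs at least two. With $k$ closed loops each line therefore has exactly two. If both currents couple to a
closed loop, the two-gluon exchange is even under charge conjugation and drops out of (\ref{eq:F3}). What remains
are the one-loop forward Compton diagrams with a chain of $k$ quark loops in the gluon line. Mass renormalization
inside these loops brings a further factor $C_F$ and does not contribute.

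We work in $D=4-2\ep$ dimensions, with anticommuting $\gamma_5$ on the open quark line as in
Ref.~\cite{Behring}. The longitudinal part of the chain cancels by the Ward identity. The $N$th moment is a Taylor
coefficient in the quark momentum, so that the gluon momentum can be Wick-rotated. Its angular integration yields
the moment before mass factorization,
\begin{equation}
\W_{\rm bare}=\lambda^N+C_F\int_0^\infty\frac{dk^2}{k^2}\left(\frac{\mu^2}{k^2}\right)^{\ep}
w\!\left(\frac{k^2}{Q^2},\ep\right)\bar a_m(k^2,\ep)~.
\label{eq:bare}
\end{equation}
The one-loop kernel $w(\tau,\ep)$ includes the external leg correction and the on-shell mass counterterm. It falls
off like $1/\tau$ for $\tau\to\infty$, since the currents are not renormalized.\footnote{For $\rho=0$ it may
contain distributions at $\tau=1$. These only act on smooth functions in the following.} The sum of the chains is
\begin{equation}
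\frac{1}{\bar a_m(k^2,\ep)}=\frac{1}{a_s'}+\frac{bN_F}{\ep}(v-1)-bP\!\left(\frac{k^2}{m^2},\ep\right),\qquad
v=\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)\,\phi(\ep)}\left(\frac{\mu^2}{k^2}\right)^{\ep},
\label{eq:chain}
\end{equation}
with
\begin{equation}
\phi(\ep)=\frac{\Gamma(4-2\ep)}{6\,\Gamma(1+\ep)\Gamma(1-\ep)\Gamma^2(2-\ep)}
=\frac{(1-2\ep)(1-\frac23\ep)}{1-\ep}\left[1+2\zeta_3\ep^3+3\zeta_4\ep^4+O(\ep^5)\right].
\end{equation}
The heavy quark loop at $k^2=0$ has been absorbed into $a_s'$, so that $P(0,\ep)=0$. For $\ep\to0$ one has
$1/a_s'=1/a_s-bL_M$ and
\begin{equation}
P(t)=6\int_0^1dx\,x(1-x)\ln\left[1+x(1-x)t\right].
\label{eq:P}
\end{equation}
We denote by $\bar a_{N_F}$ the chain (\ref{eq:chain}) without $P$, and by $k_0^2$ the point where $v=1$. In four
dimensions $k_0^2=\mu^2e^{5/3}$. With $t=k^2/m^2$ and $\ell=\ln t-5/3$ one then finds
\begin{equation}
\frac1{\bar a_m}=\frac1{a_s}-b\left[nL_M+N_F\ell+P\right],\quad
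\frac1{\bar a_{N_F}}=\frac1{a_s}-b\left[nL_M+N_F\ell\right],\quad
\frac1{\bar a_n}=\frac1{a_s}-bn\left[L_M+\ell\right],
\label{eq:abar}
\end{equation}
where $\bar a_n$ is the chain for $n$ massless flavors. All expressions are understood as power series in the
coupling.

Only two properties of the kernel are needed, and both are derived in Appendix~\ref{app:A}. The first is its value
at $\tau=0$ in $D$ dimensions,
\begin{equation}
w(0,\ep)=-\lambda^N\frac{e^{\ep\gamma_E}G(\ep)}{\Gamma(1-\ep)},\qquad
G(\ep)=2\int_0^1dx\,\frac{1-x^{N-1}}{x^{\ep}}\left[\frac{2x}{1-x}+(1-\ep)^2(1-x)\right].
\label{eq:G}
\end{equation}
We write $\phi(\ep)G(\ep)=\sum_jg_j\ep^j$. With $D_j=N^{-j}-(N+1)^{-j}$ the first coefficients are
\begin{align}
g_0&=4S_1-3-2D_1,\nonumber\\
g_1&=4S_2-\tfrac{20}{3}S_1+\tfrac12-2D_2+\tfrac{22}{3}D_1,\nonumber\\
g_2&=4S_3-\tfrac{20}{3}S_2-\tfrac43S_1+\tfrac{17}{4}-2D_3+\tfrac{22}{3}D_2-8D_1,\nonumber\\
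g_3&=4S_4-\tfrac{20}{3}S_3-\tfrac43(S_2+S_1)+\tfrac{131}{24}-2D_4+\tfrac{22}{3}D_3-8D_2+\tfrac83D_1+2\zeta_3g_0,
\nonumber\\
g_4&=4S_5-\tfrac{20}{3}S_4-\tfrac43(S_3+S_2+S_1)+\tfrac{323}{48}-2D_5+\tfrac{22}{3}D_4-8D_3+\tfrac83D_2
\nonumber\\&\quad+2\zeta_3g_1+3\zeta_4g_0~.
\label{eq:g}
\end{align}
The second is its Mellin transform in four dimensions, where $w(\tau)\equiv w(\tau,0)$,
\begin{equation}
B(u,\rho)=\int_0^\infty d\tau\,\tau^{-u-1}w(\tau),\quad-1<{\rm Re}\,u<0,\qquad
u\,e^{u(5/3-L_Q)}B(u,\rho)=\sum_{j\geq0}\kappa_ju^j~.
\label{eq:Bdef}
\end{equation}
For $\rho>0$ it is given by Eq.~(\ref{eq:Brho}). For $\rho=0$ it is the rational function
\begin{equation}
B(u,0)=\frac{2}{u(1-u)(2-u)}\left\{4\sigma-\pi_{N-1}\left[3+\frac{(1+u)(2-u)}{(N+u)(N+1+u)}\right]\right\},
\label{eq:B0}
\end{equation}
with
\begin{align}
\pi_j&=\prod_{i=1}^j\left(1+\frac ui\right)=\exp\left[-\sum_{l\geq1}\frac{(-u)^l}{l}S_l(j)\right],\\
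\sigma&=\sum_{j=0}^{N-1}\frac{\pi_j}{j+1+u}
=\frac{\pi_N-1}{u}-uS_2+u^2\left(2S_3-S_{2,1}\right)+u^3\left(2S_{3,1}+S_{2,2}-S_{2,1,1}-3S_4\right)\nonumber\\
&\quad+u^4\left(4S_5-3S_{4,1}-2S_{3,2}-S_{2,3}+2S_{3,1,1}+S_{2,2,1}+S_{2,1,2}-S_{2,1,1,1}\right)+O(u^5)~.
\end{align}

To perform the mass factorization we subtract $w(0,\ep)\,\theta(k_0^2-k^2)\,\bar a_{N_F}$ from the product
$w\,\bar a_m$ in (\ref{eq:bare}). The difference vanishes like a power at both ends, so that $\ep\to0$ can be taken
under the integral. The subtracted term is integrated exactly for $\ep<0$, using $v\in[0,1]$ as the variable. With
$s=a_s'bN_F$ it equals
\begin{equation}
\lambda^NC_F\frac{\phi(\ep)G(\ep)}{\ep}\int_0^1\frac{a_s'\,dv}{1+s(v-1)/\ep}
=\lambda^NC_Fa_s'\,\phi(\ep)G(\ep)\sum_{j\geq1}\frac{s^{j-1}}{j\,\ep^j}~.
\label{eq:poles}
\end{equation}
For terms linear in $C_F$, mass factorization removes the poles of (\ref{eq:poles}) additively. The simple poles
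give $\Gamma_k=C_F(bN_F)^kg_k$, the result of Ref.~\cite{Gracey}. The finite part is $\lambda^NC_FE(N_F,a_s')$, with
\begin{equation}
E(f,a)=\sum_{j\geq1}a^j(bf)^{j-1}\frac{g_j}{j}~.
\end{equation}
The LF part of the Wilson coefficients is thus
\begin{equation}
\W=\lambda^N\left[1+C_FE(N_F,a_s')\right]+C_F\int_0^\infty\frac{dk^2}{k^2}
\left[w\!\left(\frac{k^2}{Q^2}\right)\bar a_m+\lambda^Ng_0\,\theta(k_0^2-k^2)\,\bar a_{N_F}\right].
\label{eq:master}
\end{equation}
No expansion in the mass has been made. The same derivation applies to several heavy quarks in the loops, with $P$
replaced by $\sum_iP(k^2/m_i^2)$ in (\ref{eq:chain}).

We now expand (\ref{eq:master}) in $a_s'$. The terms without $P$ contain powers of $\ln(k^2/k_0^2)$ and follow by
differentiating $e^{u(5/3-L_Q)}B(u,\rho)-\lambda^Ng_0/u$ at $u=0$. For the other terms we invert
\begin{equation}
M_h(u)=\int_0^\infty dt\,t^{u-1}P^h(t),\qquad-1<{\rm Re}\,u<0,
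\label{eq:Mh}
\end{equation}
which is obtained in closed form in Appendix~\ref{app:B}. This gives
$\W=\lambda^N+C_F\sum_{k\geq0}(a_s')^{k+1}b^k\,\W_k$ with
\begin{align}
\W_k&=N_F^k\left[(-1)^kk!\,\kappa_{k+1}+\lambda^N\frac{g_{k+1}}{k+1}\right]\nonumber\\
&\quad+\sum_{h=1}^k\binom khN_F^{k-h}\int_{-\frac12-i\infty}^{-\frac12+i\infty}\frac{du}{2\pi i}\,\xi^{-u}B(u,\rho)
\left(\frac{d}{du}+L_M-\frac53\right)^{k-h}M_h(u)~.
\label{eq:Wk}
\end{align}
The index $h$ counts the massive loops. Along the contour $B$ grows at most like a power, while $M_h$ decreases
exponentially, because $P(t)$ is analytic for $|\arg t|<\pi$. Hence (\ref{eq:Wk}) holds for every $\xi>0$. The
cases $k=2$ and $k=3$ are the complete $O(a_s^3C_FT_F^2)$ and $O(a_s^4C_FT_F^3)$ terms in the $N_F$-flavor scheme.

Next we extract the OME. The massless coefficient $C_{q,3}(N_F+1)$ is given by (\ref{eq:master}) at $\rho=0$, with
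both chains replaced by $\bar a_n$ and with $E(n,a_s)$. Taking the difference, we find the identity
\begin{equation}
C_{q,3}(N_F)+L_{q,3}=C_{q,3}(N_F+1)+(A-1)+\Delta L,
\label{eq:split}
\end{equation}
where
\begin{align}
A-1&=-C_Fg_0\int_0^\infty\frac{dk^2}{k^2}\left[\bar a_m-\theta(k_0^2-k^2)\bar a_{N_F}-\theta(k^2-k_0^2)\bar a_n\right]
\nonumber\\&\quad+C_F\left[E(N_F,a_s')-E(n,a_s)\right],
\label{eq:Aint}\\
\Delta L&=C_F\int_0^\infty\frac{dk^2}{k^2}\left[w\!\left(\frac{k^2}{Q^2}\right)+g_0\right]
\left(\bar a_m-\bar a_n\right).
\label{eq:DL}
\end{align}
The first pole of (\ref{eq:B0}) to the right of $u=0$ is at $u=1$, so that $w(\tau)+g_0=O(\tau)$. Moreover,
$\bar a_m-\bar a_n=O(m^2/k^2)$ at large $k^2$, up to logarithms. Therefore $\Delta L=O(1/\xi)$ up to logarithms.
Comparing with the part of (\ref{eq:fac}) linear in $C_F$ shows that (\ref{eq:Aint}) is the OME.

In (\ref{eq:Aint}) we insert (\ref{eq:abar}) and move the step from $\ell=-L_M$ to $\ell=0$. At order
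$a_s^{k+1}b^k$ this adds to the integral the term
\begin{equation}
\int_0^{-L_M}d\ell\left[n^k(L_M+\ell)^k-(nL_M+N_F\ell)^k\right]=\frac{n^k-1}{N_F}\,\frac{L_M^{k+1}}{k+1}~.
\end{equation}
The binomial expansion of the remainder in $nL_M$ leads to the constants
\begin{equation}
J_j=\sum_{h=1}^j\binom jhN_F^{j-h}I_{h,j-h},\qquad
I_{h,l}=\int_{-\infty}^\infty d\ell\,\ell^{\,l}\left[P^h-\theta(\ell)\,\ell^h\right].
\label{eq:J}
\end{equation}
For all $k\geq1$ we obtain
\begin{align}
A^{(k+1)}\Big|_{\rm LF}=C_Fb^k\Biggl\{&-g_0\left[\frac{n^k-1}{N_F}\,\frac{L_M^{k+1}}{k+1}
+\sum_{j=1}^k\binom kj(nL_M)^{k-j}J_j\right]\nonumber\\
&+\sum_{j=0}^k\binom kjN_F^jL_M^{k-j}\frac{g_{j+1}}{j+1}-n^k\frac{g_{k+1}}{k+1}\Biggr\}~.
\label{eq:Aall}
\end{align}
Only single harmonic sums occur at any order, and all massive integrals multiply the one-loop anomalous dimension
$g_0$. The LF diagrams do not distinguish even from odd moments, so that (\ref{eq:Aall}) also applies to the
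combinations $q+\bar q$. Appendix~\ref{app:B} shows that all $J_j$ are polynomials in $N_F$ and in values of
Riemann's $\zeta$-function, and gives
\begin{align}
J_1&=\frac{31}{18},\qquad J_2=N_F\left(\frac{394}{81}-4\zeta_3\right)-\frac{359}{162}+4\zeta_3,\nonumber\\
J_3&=N_F^2\left(\frac{1141}{36}-18\zeta_4\right)+N_F\left(18\zeta_4-7\right)+\frac{91631}{34020}
+\frac{388}{105}\zeta_3~.
\label{eq:Jval}
\end{align}
At 4-loop order the OME reads
\begin{align}
A^{(4)}\Big|_{\rm LF}=\frac{64}{27}C_FT_F^3\Biggl\{&-\frac{N_F^2+3N_F+3}{4}g_0L_M^4+g_1L_M^3
+\left[\frac32N_Fg_2-\frac{31}{6}n^2g_0\right]L_M^2\nonumber\\
&+\left[N_F^2g_3-3nJ_2g_0\right]L_M-J_3g_0-\frac{3N_F^2+3N_F+1}{4}g_4\Biggr\},
\label{eq:A4}
\end{align}
and the asymptotic Wilson coefficients are
\begin{align}
L_{q,3}^{(4)}\Big|_{\rm LF}&=A^{(4)}\Big|_{\rm LF}
+\frac{64}{27}C_FT_F^3\left(3N_F^2+3N_F+1\right)\left[\frac{g_4}{4}-6\kappa_4\right],\nonumber\\
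H_{q,3}^{(4)}\Big|_{\rm LF}&=A^{(4)}\Big|_{\rm LF}
+\frac{64}{27}C_FT_F^3\left(N_F+1\right)^3\left[\frac{g_4}{4}-6\kappa_4\right],
\label{eq:L4}
\end{align}
with $\kappa_4$ taken from (\ref{eq:Bdef}, \ref{eq:B0}). Two light loops and one heavy loop can only occur in an LF
diagram at this order. These expressions therefore contain the entire $N_F^2$ terms of $A^{(4)}$ and
$L_{q,3}^{(4)}$. As a reference value for calculations of fixed moments we note, at $N=2$ and $\mu=m$,
\begin{align}
A^{(4)}\Big|_{\rm LF}=-\frac{512}{81}C_FT_F^3\Biggl[&N_F^2\left(\frac{845}{27}-2\zeta_3-\frac{63}{4}\zeta_4\right)
-N_F\left(\frac{799}{108}+2\zeta_3-\frac{81}{4}\zeta_4\right)\nonumber\\
&+\frac{21779}{8505}+\frac{106}{35}\zeta_3+\frac34\zeta_4\Biggr].
\end{align}

There are several checks. At $N=1$ one has $G(\ep)=0$, so that $A=1$, as required by fermion number conservation.
The logarithms in (\ref{eq:A4}) agree with (\ref{eq:logs}). For $k=1$ and $L_Q=L_M=0$ we obtain
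$L_{q,3}^{(2)}=-C_Fb\,(\kappa_2+J_1g_0)$. This equals $8\,C_FT_F$ at $N=1$ and $-\frac{3823}{216}C_FT_F$ at $N=3$, as
does Eq.~(2.11) of Ref.~\cite{Behring}. For $k=2$ and $L_M=0$, the terms of (\ref{eq:Aall}) which contain harmonic
sums or $\zeta_3$ are
\begin{align}
C_FT_F^2\Biggl\{&N_F\left[\frac{128}{27}\zeta_3g_0-\frac{24064}{729}S_1\right]-\frac{224}{27}\zeta_3g_0
+\frac{12064}{729}S_1\nonumber\\
&+(2N_F+1)\left[\frac{64}{81}S_2+\frac{320}{81}S_3-\frac{64}{27}S_4\right]\Biggr\}.
\end{align}
They coincide with the 3-loop terms of that equation, in which $\gamma_{qq}^{(0)}=2g_0$. This also tests the
diagrams with two massive loops.

%=====================================================================
\section{Endpoint Behaviour and Power Corrections}
\label{sec:3}
%=====================================================================

The OME in $x$-space is obtained from (\ref{eq:Aall}) by inserting the distributions generated by
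\begin{equation}
\sum_jg_j(x)\,\ep^j=-2\phi(\ep)\left[x^{-\ep}\left(\frac{2x}{1-x}+(1-\ep)^2(1-x)\right)\right]_+ ,
\end{equation}
cf.~(\ref{eq:G}). Apart from rational functions it contains only powers of $\ln x$. Its leading term at small $x$
stems from $g_{k+1}$,
\begin{equation}
A^{(k+1)}\Big|_{\rm LF}\simeq\frac{2C_Fb^k\left(n^k-N_F^k\right)}{(k+1)\,(k+1)!}\ln^{k+1}\frac1x~.
\end{equation}
For $k=1$ this is the term $\frac23C_FT_F\ln^2x$ of Ref.~\cite{Behring}. At 4-loop order it is
$\frac{4}{81}C_FT_F^3(3N_F^2+3N_F+1)\ln^4x$. For $x\to1$ no powers of $\ln(1-x)$ arise. Apart from the
$\delta(1-x)$ term one has, at $\mu=m$,
\begin{align}
A^{(4)}\Big|_{\rm LF}\simeq\frac{64}{27}C_FT_F^3\Biggl[&N_F^2\left(\frac{1132}{9}-10\zeta_3-63\zeta_4\right)
-N_F\left(29+10\zeta_3-81\zeta_4\right)\nonumber\\
&+\frac{88796}{8505}+\frac{1202}{105}\zeta_3+3\zeta_4\Biggr]\left(\frac{1}{1-x}\right)_+ .
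\end{align}

The difference between the exact and the asymptotic LF terms of $L_{q,3}$ is given by (\ref{eq:DL}). We choose
$\mu^2=Q^2$ and write $\delta=P-\ell$. Then
\begin{equation}
\bar a_m-\bar a_n=a_s^2b\,\delta+a_s^3b^2\left[2n\left(\ln\frac{k^2}{Q^2}-\frac53\right)\delta+\delta^2\right]
+O(a_s^4)~.
\end{equation}
In the strip $0<{\rm Re}\,u<1$ the Mellin transforms of $w+g_0$, $\delta$ and $\delta^2$ are the analytic
continuations of $B$, $M_1$ and $\widetilde M_2=M_2-2M_1'+\frac{10}{3}M_1$. Hence
\begin{equation}
\Delta L=C_F\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{du}{2\pi i}\,\xi^{-u}
\left\{a_s^2b\,BM_1+a_s^3b^2\left[B\widetilde M_2-2n\left(B'+\frac53B\right)M_1\right]\right\}+O(a_s^4)~.
\end{equation}
Near $u=1+e$, Eqs.~(\ref{eq:M1}, \ref{eq:M2}) and (\ref{eq:B0}) give
\begin{equation}
M_1=-\frac6e-6-18e+\ldots,\qquad M_2=\frac{12}{e^2}+\frac{20}{e}+2+\ldots,\qquad
B=\frac{r_{-1}}{e}+r_0+r_1e+\ldots,
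\end{equation}
so that $\widetilde M_2(1)=18$. The last equation defines the $r_i(N)$. Taking the residue at $u=1$, we find the
first power correction
\begin{align}
\Delta L=\frac{C_F}{\xi}\Biggl\{&6a_s^2b\left[r_{-1}(1-\ln\xi)+r_0\right]\nonumber\\
&+a_s^3b^2\Bigl[n\left(r_{-1}\left(6\ln^2\xi+8\ln\xi+16\right)-20r_0-12r_1\right)-18r_{-1}\Bigr]\Biggr\},
\label{eq:power}
\end{align}
up to terms of $O(a_s^4)$ and terms of order $1/\xi^2$ times logarithms. The leading logarithms are governed by
\begin{equation}
r_{-1}=8S_1(N+1)-2N-8+\frac{4N}{(N+1)(N+2)}~.
\end{equation}
This coefficient grows linearly in $N$. At large $N$ the asymptotic representation therefore requires
$Q^2\gg Nm^2$.

%=====================================================================
\section{The Gross-Llewellyn Smith Sum Rule}
\label{sec:4}
%=====================================================================

For a proton target the sum rule \cite{GLS} takes the form
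\begin{equation}
\int_0^1dx\left[F_3^{\bar\nu p}+F_3^{\nu p}\right]
=2\left(2V_u+|V_{du}|^2\right)\left[C_{q,3}+L_{q,3}\right]_{N=1}+2|V_{dc}|^2\left[H_{q,3}\right]_{N=1}~.
\end{equation}
Asymptotically the heavy quark only raises the number of flavors by one \cite{Behring}. Any further mass dependence
is due to power corrections, whose LF terms are given to all orders by (\ref{eq:Wk}). At $N=1$ all $g_j$ vanish, and
(\ref{eq:B0}) reduces to the function of Ref.~\cite{BK},
\begin{equation}
B(u,0)=-\frac{4(3+u)}{(1-u^2)(4-u^2)}~.
\end{equation}
Its partial fractions determine $w(\tau)$, and (\ref{eq:master}) becomes
\begin{equation}
\left[C_{q,3}+L_{q,3}\right]_{N=1}=1-\frac{C_F}{3}\int_0^1d\tau
\left[(8-5\tau)\,\bar a_m(\tau Q^2)+(4-\tau)\,\bar a_m(Q^2/\tau)\right].
\end{equation}
Here $r_{-1}=8/3$, $r_0=10/9$ and $r_1=53/27$, so that
\begin{align}
\Delta L\big|_{N=1}=\frac{m^2}{Q^2}\Biggl\{&a_s^2C_FT_F\left[\frac{272}{9}-\frac{64}{3}\ln\xi\right]\nonumber\\
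&+a_s^3C_FT_F^2\left[(N_F+1)\left(\frac{256}{9}\ln^2\xi+\frac{1024}{27}\ln\xi-\frac{448}{81}\right)
-\frac{256}{3}\right]\Biggr\}+\ldots
\end{align}
The first line agrees with Eq.~(17) of Ref.~\cite{BvN}. The second line contains the complete $N_F$-dependence of
this power correction at 3-loop order.

For the flavor excitation, Eq.~(\ref{eq:Brho}) gives at $N=1$
\begin{equation}
\W_0=B(0,\rho)=-3+\frac{3+6\ln(1+\xi)}{1+\xi}~,
\end{equation}
which reproduces the $O(a_s)$ mass correction, Eq.~(11) of Ref.~\cite{BvN}. This tests the massive kernel,
including its mass counterterm.

%=====================================================================
\section{Conclusions}
\label{sec:5}
%=====================================================================

We have calculated the $O(a_s^{k+1}C_FT_F^k)$ terms of both massive Wilson coefficients of
$xF_3^{W^+}+xF_3^{W^-}$ for all $k$, at general $N$ and for any ratio $Q^2/m^2$. For these color factors this
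extends the asymptotic results from three loops, and the exact mass dependence from two loops, to all orders. The
corresponding massive OME is expressed by single harmonic sums and $\zeta$-values. Being process independent, it
also enters the non-singlet structure functions $F_2$ and $g_1$ and the matching of the parton densities in the
variable flavor number scheme.

At 4-loop order the asymptotic Wilson coefficients are now determined in all their logarithmic terms and in the
constant term $\propto C_FT_F^3$. The 4-loop constants of the other color factors, and their power corrections from
$O(a_s^3)$ onward, remain to be calculated. The LF terms need not dominate these numerically for $N_F=3$.

\appendix
%=====================================================================
\section{The One-Loop Kernel}
\label{app:A}
%=====================================================================

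For $k^2\ll Q^2$ the light-cone expansion reduces the Compton amplitude to the Born coefficient $\lambda^N$ times the
one-loop on-shell matrix element of the twist-2 operator. The kernel of the latter contains no scale and is a
constant. We determine it by giving the gluon a mass $\eta$, i.e.\ by setting $\bar a_m=a_sk^2/(k^2+\eta^2)$. At
$\mu=1$ the matrix element is then
\begin{equation}
a_sC_F\,\lambda^{-N}w(0,\ep)\,\Gamma(\ep)\Gamma(1-\ep)\,\eta^{-2\ep}~.
\end{equation}
On the other hand, the operator vertex and ladder graphs in the Feynman gauge give, for $x<1$,
\begin{align}
&2a_sC_Fe^{\ep\gamma_E}\int\frac{d^{2-2\ep}k_\perp}{\pi^{1-\ep}}
\left[\frac{2x}{1-x}\,\frac{1}{k_\perp^2+x\eta^2}+\frac{(1-\ep)(1-x)k_\perp^2}{(k_\perp^2+x\eta^2)^2}\right]
\nonumber\\
&\qquad=2a_sC_Fe^{\ep\gamma_E}\Gamma(\ep)(x\eta^2)^{-\ep}\left[\frac{2x}{1-x}+(1-\ep)^2(1-x)\right].
\end{align}
Fermion number conservation turns this into a $+$-distribution. Equating the moments of the two expressions yields
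(\ref{eq:G}).

$B(u,\rho)$ is the one-loop moment in four dimensions, with the gluon propagator multiplied by $(Q^2/k^2)^u$. We set
$Q^2=1$, $\omega=2p\cdot q$ and $R=1+\rho-\omega$, where $p$ is the quark momentum. $F_3$ is projected out by taking
two different current indices transverse to $p$ and $q$. The direct Born amplitude is then $\omega/R$, and the $N$th
moment is the coefficient of $\omega^N$. For odd $N$ the crossed graphs give an overall factor of two.

Let $y$ be the Feynman parameter of the gluon and $z$ that of the quark between the currents. After the shift to the
loop momentum $l$, the denominators combine to powers of $l^2-zd$, with
\begin{equation}
d=1-z+\rho-y\omega~.
\end{equation}
In the vertex and box graphs the mass terms of the numerators drop out by chirality and transversality. Relative to
the Born structure the numerators are
\begin{equation}
\text{vertex:}\quad l^2+2(1-z)(z+y\omega),\qquad\qquad\text{box:}\quad(1-3z)\,l^2-2z^2(d-\rho)~.
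\end{equation}
For the box we used $\slashed{r}\slashed{p}\slashed{r}=2(p\cdot r)\slashed{r}-r^2\slashed{p}$, where $r=yp-zq-l$ is
the momentum of the doubled quark propagator. The $l$-integration gives the vertex $V$ and the box $X$,
\begin{align}
V&=2\int_0^1dz\int_0^{1-z}dy\,\frac{y^u}{(zd)^u}\left[\frac1u-\frac{(1-z)(z+y\omega)}{zd}\right],\\
X&=2\omega\int_0^1dz\int_0^{1-z}dy\,\frac{y^u(1-z-y)}{(zd)^{1+u}}\left[1-3z+(1+u)\frac{z(d-\rho)}{d}\right].
\end{align}
The inverse propagator of the intermediate quark is $(1+U)[\slashed{p}+\slashed{q}-\sqrt\rho\,(1+Y-Y_{\rm os})]$ to
one loop. With $z=1-y$,
\begin{equation}
U=\frac2u\int_0^1dy\,\frac{y^{1+u}}{(zd)^u},\qquad Y=\frac2u\int_0^1dy\,\frac{y^u(2-y)}{(zd)^u},\qquad
Y_{\rm os}=\frac{6(1-u)\Gamma(u)\Gamma(1-2u)}{\rho^{u}\,\Gamma(3-u)},
\end{equation}
where the counterterm $Y_{\rm os}$ is $Y$ at $R=0$. Altogether
\begin{equation}
\sum_N\omega^NB(u,\rho)=\frac\omega R\left[2V-U-\frac{2\rho}{R}\left(Y-Y_{\rm os}\right)\right]+X~.
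\label{eq:T}
\end{equation}
In each graph the regions $k^2<Q^2$ and $k^2>Q^2$ are continued in $u$ separately. For the scaleless external leg
correction they cancel each other. The sum of all graphs converges for $-1<{\rm Re}\,u<0$ and equals (\ref{eq:T})
there.

After expanding in $\omega$, the $y$-integrals in $V$ and $X$ are elementary. One is left with the Euler integrals
\begin{equation}
\Phi_{i,j,l}=\int_0^1dz\,z^{i-u}(1-z)^{j+u}(1+\rho-z)^{-l-u},
\end{equation}
which are ${}_2F_1$-functions of argument $\lambda$. With $\pi_{-1}=0$ the Taylor coefficients read
\begin{align}
V_j&=\frac{2}{j+1+u}\left[\frac{\pi_j}{j+u}\Phi_{0,j+1,j}-\pi_j\Phi_{0,j+2,j+1}-\pi_{j-1}\Phi_{-1,j+2,j}\right],
\nonumber\\
U_j&=\frac{2\pi_j}{j+u}\Phi_{0,j+1,j},\qquad Y_j=\frac{4\pi_j}{j+u}\Phi_{0,j,j}-U_j,\nonumber\\
X_N&=\frac{2\pi_{N-1}}{(N+u)(N+1+u)}\left[\Phi_{-1,N+1,N}-(2-u)\Phi_{0,N+1,N}-\rho(N+u)\Phi_{0,N+1,N+1}\right],
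\end{align}
and
\begin{equation}
B(u,\rho)=\sum_{j=0}^{N-1}\lambda^{N-j}\left[2V_j-U_j-2\rho\lambda(N-j)Y_j\right]
+2\rho N\lambda^{N+1}Y_{\rm os}+X_N~.
\label{eq:Brho}
\end{equation}
For $\rho=0$ the terms with $Y$ are absent and the $\Phi$ are Beta functions, giving
\begin{align}
V_j&=\frac{2\pi_j}{u(1-u)(j+1+u)}\left[1-\frac{u}{(2-u)(j+u)}\right],\qquad U_j=\frac{2\pi_j}{(1-u)(2-u)(j+u)},
\nonumber\\
X_N&=-\frac{2(1+u)\,\pi_{N-1}}{u(1-u)(N+u)(N+1+u)}~.
\end{align}
Eq.~(\ref{eq:B0}) follows by partial fractions in $j$ and the telescoping sum
$\sum_{j=0}^{N-1}u\pi_j/(j+u)=\pi_{N-1}$.

%=====================================================================
\section{Powers of the Massive Vacuum Polarization}
\label{app:B}
%=====================================================================

In this appendix $t=4\sinh^2z$, $y=4/t$ and $c=\coth z$. Then $c^2=1+y$, $dt/t=2c\,dz$, and (\ref{eq:P}) becomes
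\begin{equation}
P=y-\tfrac53+(2-y)\,c\,z~.
\end{equation}
Hence $P^h$ is a finite sum of terms $y^kz^j$ with even $j$ and $y^kc\,z^j$ with odd $j$. We transform these one by
one, continuing the regions $z<1$ and $z>1$ separately in $u$. Pure powers of $y$ give zero. With
$Z_j(u)=\int_0^\infty dz\,z^jt^u$, and integrating by parts in the first case, the other terms give
\begin{equation}
y^kz^j\to\frac{4^kj}{k-u}Z_{j-1}(u-k),\qquad
y^kc\,z^j\to2\left[4^kZ_j(u-k)+4^{k+1}Z_j(u-k-1)\right].
\label{eq:rules}
\end{equation}
All $Z_j$ are derivatives at $\nu=0$ of the Beta integral
\begin{equation}
\int_0^\infty dz\,e^{-2\nu z}\,t^u=\frac{\Gamma(\nu-u)\Gamma(1+2u)}{2\,\Gamma(1+\nu+u)}~.
\label{eq:beta}
\end{equation}
This expresses every $M_h$ through $\Gamma$- and polygamma functions. The constants in (\ref{eq:J}) follow from
\begin{equation}
e^{-5u/3}M_h(u)-\frac{h!}{(-u)^{h+1}}=\sum_{l\geq0}I_{h,l}\frac{u^l}{l!}~.
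\label{eq:Igen}
\end{equation}
In the expansion of (\ref{eq:beta}) around integer $u$ and $\nu=0$ Euler's constant cancels. Thus each $I_{h,l}$ is
a polynomial in the $\zeta_k$ with rational coefficients.

Up to 4-loop order only $Z_1$ and $Z_3$ are needed. The reflection formulae give
\begin{align}
Z_1&=\frac{\Gamma(1+u)\Gamma^3(1-u)}{4u^2\,\Gamma(1-2u)}=\frac{1-2\zeta_3u^3-3\zeta_4u^4+O(u^5)}{4u^2},\qquad
Z_3=\frac32Z_1\left[\psi'(-u)-\zeta_2\right],\\
4^kZ_1(u-k)&=p_kZ_1(u),\qquad p_k=\prod_{i=0}^{k-1}\frac{2(u-i)}{2i+1-2u}~.
\end{align}
Applying (\ref{eq:rules}), we obtain
\begin{align}
M_1&=2Z_1\left(2+p_1-p_2\right)=\frac{12(1-u)}{(1-2u)(3-2u)}Z_1,
\label{eq:M1}\\
M_2&=Z_1\left[-\frac{40}{3}+\frac43p_1+\frac{32}{3}p_2-4p_3-\frac8u-\frac{6p_2}{2-u}+\frac{2p_3}{3-u}\right]
\nonumber\\
&=-\frac{8(1+u)(6-13u+4u^2)}{u(1-2u)(2-u)(3-u)}Z_1,
\label{eq:M2}\\
M_3&=Z_1\sum_{k=0}^5p_k\left[c_{1k}+\frac{2c_{2k}}{k-u}+3c_{3k}\left(\psi'(k-u)-\zeta_2\right)\right].
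\label{eq:M3}
\end{align}
Here $c_{1k}$, $c_{2k}$ and $c_{3k}$ are the coefficients of $y^k$ in $6(y-\frac53)^2(2-y)(1+y)$,
$(3y-5)(2-y)^2(1+y)$ and $(2-y)^3(1+y)^2$, respectively. We list them together with the expansion
$p_k=e_ku\,[1+f_ku+O(u^2)]$ for $k\geq1$:
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\ \hline
c_{1k}&\frac{100}{3}&-\frac{70}{3}&-\frac{74}{3}&26&-6&0\\
c_{2k}&-20&12&15&-14&3&0\\
c_{3k}&8&4&-10&-1&4&-1\\
e_k& &2&-\frac43&\frac{16}{15}&-\frac{32}{35}&\frac{256}{315}\\
f_k& &2&\frac53&\frac{47}{30}&\frac{319}{210}&\frac{1879}{1260}
\end{array}
\end{equation}
The polygamma functions expand as
\begin{align}
\psi'(-u)-\zeta_2&=u^{-2}+2\zeta_3u+3\zeta_4u^2+O(u^3),\nonumber\\
\psi'(k-u)-\zeta_2&=-S_2(k-1)+2u\left[\zeta_3-S_3(k-1)\right]+O(u^2),\qquad k\geq1,
\end{align}
so that
\begin{equation}
\frac{M_3}{Z_1}=\frac{24}{u^2}+\frac{40}{u}+\frac{100}{3}+\left(\frac{500}{27}+48\zeta_3\right)u
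+\left(\frac{157256}{8505}+\frac{9952}{105}\zeta_3+72\zeta_4\right)u^2+O(u^3)~.
\end{equation}
All poles cancel in (\ref{eq:Igen}) for $h=1,2,3$, as they must. The finite terms are
\begin{align}
I_{1,0}&=\frac{31}{18},& I_{1,1}&=\frac{197}{81}-2\zeta_3,& I_{1,2}&=\frac{1141}{108}-6\zeta_4,\nonumber\\
I_{2,0}&=4\zeta_3-\frac{359}{162},& I_{2,1}&=6\zeta_4-\frac73,& I_{3,0}&=\frac{91631}{34020}+\frac{388}{105}\zeta_3~.
\end{align}
Inserting them into (\ref{eq:J}) gives (\ref{eq:Jval}).

\end{document}
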